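# The zero-temperature phase diagram for potentials with finitely many periodic ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bissacot, Garibaldi and Thieullen computed the zero-temperature phase diagram of an exactly solvable family of double-well potentials. We treat all potentials of summable variation on a mixing subshift of finite type whose ground states are finitely many periodic orbits. We give a necessary and sufficient condition on the matrix of energy barriers for it to force convergence of the Gibbs measures, and we identify the limit. The condition depends on the decay rate of the variations. In particular, a Lipschitz potential on the full 2-shift can have positive Peierls barriers, an Aubry set consisting of the two fixed points, and no zero-temperature limit.

## 1. Introduction

Let $(X,\sigma)$ be a one-sided topologically mixing subshift of finite type. For $H:X\to\mathbb R$, let $\operatorname{var}_nH$ be the largest oscillation of $H$ on a cylinder of length $n$. Put
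$$\mathcal V_1=\Big\{H:\sum_n\operatorname{var}_nH<\infty\Big\},\qquad \mathcal V_s=\{H:\operatorname{var}_nH=O(n^{-s})\}\quad(s>1).$$
Write $\mathcal P$ for topological pressure and $\mu_\beta$ for the unique equilibrium state of $-\beta H$. The question is whether $\mu_\beta$ converges as $\beta\to\infty$.

### 1.1. Known results

Convergence holds for locally constant $H$ (Brémont [Br]; see [JP] for a recent proof). It can fail for Lipschitz $H$ (Chazottes–Hochman [CH], Coronel–Rivera-Letelier [CR]). For potentials of infinite range with competing ground states, selection has been established in special families [BLL, BLM, Le, BGT].

Bissacot, Garibaldi and Thieullen [BGT] consider potentials on $\{0,1\}^{\mathbb N}$ with ground states $0^\infty,1^\infty$ that are constant on each of $[00^n1]$, $[01^n0]$, $[11^n0]$, $[10^n1]$. Under positivity and summability assumptions, they prove convergence and compute the limit unless both Peierls barriers vanish. They give a divergent example when both vanish.

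For a general Lipschitz potential whose Aubry set is a subshift of finite type, Leplaideur and Mengue [LM] identify the exponential rate of convergence of the pressure as a max-plus eigenvalue. Their results on convergence of measures concern a subfamily of that of [BGT]. They propose reaching further potentials through locally constant approximations with the same Aubry set.

### 1.2. New results

Fix distinct periodic orbits $O_1,\dots,O_m$, $m\ge2$, with periods $q_i$ and invariant probabilities $\delta_i$. We say that $H\in\mathcal V_1$ has *wells* $O_1,\dots,O_m$ if the $\delta_i$ are exactly its ergodic minimizing measures. After subtracting a constant and a locally constant coboundary, we always assume $H=0$ on $O=\bigcup O_i$.

A *connection* $z:i\to j$ is a nonperiodic bi-infinite admissible sequence, taken modulo the shift, that follows $O_i$ far to the left and $O_j$ far to the right. Define its energy and the *barrier matrix* by
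$$E(z)=\sum_{n\in\mathbb Z}H(z_nz_{n+1}\cdots),\qquad B_{ij}=\inf_{z:i\to j}E(z).$$
We shall see that the barrier matrices are exactly the real matrices satisfying
$$B_{ik}\le B_{ij}+B_{jk}\quad\text{for all }i,j,k.\tag{1.1}$$

View $B$ as a cost on the complete directed graph with loops on $\{1,\dots,m\}$, and define:

- $\gamma\ge0$, the least mean cost of a cycle;
- $K$, the set of *critical* indices, which are those lying on a cycle of mean $\gamma$;
- $c_{ij}=B_{ij}-\gamma$, and $d(i,j)$, the least $c$-cost of a path from $i$ to $j$, with $d(i,i)=0$;
- $\Delta=\frac12\max_{i,j\in K}\big(d(i,j)+d(j,i)\big)$.

Adding a locally constant coboundary that vanishes on $O$ replaces $B_{ij}$ by $B_{ij}+g_i-g_j$, for arbitrary $g_i$. This does not change $\mu_\beta,\gamma,K,\Delta$. The choice $g_i=d(1,i)$ gives $B_{ij}\ge\gamma$ for all $i,j$. We call this a *standard gauge*.

**Theorem A.** *Let $1\le s<\infty$ and let $B$ satisfy (1.1). The following are equivalent.*

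1. *For every $H\in\mathcal V_s$ with wells $O_1,\dots,O_m$ and barrier matrix $B$, the measures $\mu_\beta$ converge.*
2. *Either $|K|=1$, or $\Delta<(\min\{s,2\}-1)\gamma$.*

*If $|K|\ge2$ and $\Delta\ge\gamma$, there is a divergent example with $\operatorname{var}_nH=O(\omega_n)$ for any prescribed positive sequence $(\omega_n)$. Hence for Lipschitz or Hölder potentials the criterion is: $|K|=1$ or $\Delta<\gamma$.*

For an irreducible nonnegative matrix $A$ with left and right Perron vectors $l,v$, put $\pi_i(A)=l_iv_i/\sum_jl_jv_j$.

**Theorem B.** *Let $H\in\mathcal V_s$ have wells $O_1,\dots,O_m$.*

*(a) If $K=\{a\}$, then $\mu_\beta\to\delta_a$.*

*(b) If $\Delta<(\min\{s,2\}-1)\gamma$, then $\mu_\beta\to\sum_i\pi_i\delta_i$. Here $\pi_i=\lim_\beta\pi_i(A_\beta)$, where $A_\beta$ is the matrix of finite exponential sums (2.5), for any large $L$.*

*(c) If moreover $\Delta=0$, then $\pi$ vanishes off $K$. On $K$ it is the vector $\pi(\cdot)$ of the matrix $\big(q_i^{-1}\#\{z:i\to j,\ E(z)=\gamma\}\big)_{i,j\in K}$, computed in a standard gauge.*

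For two wells put $\bar B=(B_{12}+B_{21})/2$. In the family of [BGT], the numbers $B_{11},B_{22},\bar B$ are the three exponents of their phase diagram.

**Corollary C.** *Let $m=2$ and $s>1$. Divergence is possible in $\mathcal V_s$ exactly when*
$$B_{11}=B_{22}\le \bar B/\min\{s,2\}.$$
*For Lipschitz potentials it is possible exactly when $B_{11}=B_{22}\le\bar B/2$.*

*Outside this region, if $B_{aa}$ is strictly the smallest of $B_{11},B_{22},\bar B$, the limit is $\delta_a$. Otherwise $\delta_1$ has weight $\frac12\big(1+\xi/\sqrt{1+\xi^2}\big)$, where*
$$\xi=\frac12\sqrt{\frac{q_1q_2}{n_{12}n_{21}}}\ \lim_{\beta\to\infty}\Bigg(\sum_{\substack{z:1\to1\\E(z)\le\bar B}}\frac{e^{\beta(\bar B-E(z))}}{q_1}-\sum_{\substack{z:2\to2\\E(z)\le\bar B}}\frac{e^{\beta(\bar B-E(z))}}{q_2}\Bigg)\in[-\infty,\infty].$$
*Both sums are finite, and $n_{ij}$ is the finite, positive number of connections $i\to j$ of energy $B_{ij}$.*

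Thus the single point of possible divergence in [BGT] becomes a two-dimensional sector once all Lipschitz potentials are allowed. Remark 4.2 recovers the limits computed in [BGT].

When $\gamma>0$, our divergent examples have Aubry set $O$. They are also limits of locally constant potentials with the same Aubry set and barrier matrix, which limits the scope of the programme in [LM]. I know of no earlier divergent example on a finite alphabet with a finite Aubry set.

The use of critical cycles to find the asymptotics of Perron data follows Akian–Bapat–Gaubert [ABG]. Building divergent examples by alternating, ever smaller perturbations is an idea of van Enter–Ruszel [ER] and [CR].

## 2. Connections and pressure

### 2.1. Conventions

Put $r(n)=\sum_{k\ge n}\operatorname{var}_kH$ and $r(\infty)=0$, and write $S_n$ for Birkhoff sums. We use Ruelle's theorem for summable variations [Wa]. The measure $\mu_\beta=h\nu$ is ergodic and fully supported, where $h>0$ and $\nu$ are the eigenfunction and eigenmeasure of the transfer operator for the eigenvalue $e^P$, $P=\mathcal P(-\beta H)$. Moreover $\operatorname{var}_n\log h\le\beta r(n)$. For a word $W$ of length $n$ and a Borel set $Y$,
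$$\mu_\beta([W]\cap\sigma^{-n}Y)=\int_{\{y\in Y:\,Wy\in X\}}h(Wy)\,e^{-\beta S_nH(Wy)-nP}\,d\nu(y).\tag{2.1}$$

We also use two standard consequences of the upper semicontinuity of entropy. Accumulation points of $\mu_\beta$ have maximal entropy among minimizing measures. For fixed $\beta$, the measure $\mu_\beta$ depends continuously on $H\in\mathcal V_1$ in the uniform norm.

We work in a standard gauge and pass to a sufficiently high block presentation. Then:

- $X$ is a vertex shift, and $O_i$ is a cycle through a set $V_i$ of $q_i$ letters;
- the $V_i$ are disjoint, and the only transitions within $V=\bigcup V_i$ are those of these cycles;
- each letter has at most one predecessor and one successor in $V$.

We also write $V_i$ for the set of points starting with a letter of $V_i$. A *run* is a maximal block of letters of $V$. The *core* of a connection $z$ is the word from its first to its last letter outside $V$. It determines $z$, and its length is denoted $|z|$.

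An *$L$-connection* is a connection whose core has no run of length $\ge L$. Let $U_i$ be the set of points starting with $L$ letters of $V_i$. Constants $C,c>0$ may depend on $H$ and $L$, but not on $\beta$.

### 2.2. Energy estimates

**Lemma 2.1.** *Let $z_1,\dots,z_k$ be connections. Suppose $x$ begins with $\ell_1$ letters of $V$, the core of $z_1$, $\ell_2$ letters of $V$, and so on up to the core of $z_k$, followed by at least $\ell_{k+1}$ letters of $V$. Here all $\ell_j\ge1$, and $\ell_{k+1}=\infty$ is allowed. With $n=\sum_{j\le k}(\ell_j+|z_j|)$,*
$$\Big|S_nH(x)-\sum_{j=1}^kE(z_j)\Big|\le\sum_{j=1}^k\big(r(\ell_j)+r(\ell_{j+1})\big).\tag{2.2}$$

*Proof.* Align $z_j$ with its core in $x$. The two sequences agree on the $j$th run, the core, and the next $\ell_{j+1}$ letters. So their sums over that run and core differ by at most $r(\ell_{j+1})$. Since $H=0$ on $O$, the sites of $z_j$ further left contribute at most $r(\ell_j)$ in absolute value, and those further right contribute $0$. ∎

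In particular, if $z$ is obtained by joining $z'$ and $z''$ along a run of length $\ell$, then
$$|E(z)-E(z')-E(z'')|\le2r(\ell).\tag{2.3}$$
This gives (1.1). Repeating a connection $i\to i$ periodically with long runs gives $B_{ii}\ge0$, since periodic orbits have nonnegative sums. Hence all $B_{ij}$ are finite.

**Lemma 2.2.** *For each $L$ there is $\beta_0>0$ such that the sum of $e^{-\beta_0E(z)+|z|}$ over all $L$-connections is finite. For each $\kappa<2\gamma$, only finitely many connections have energy $\le\kappa$.*

*Proof.* We claim that $E(z)\ge c|z|-C$ for $L$-connections. Otherwise there are $L$-connections with $|z|\to\infty$ and $\limsup E(z)/|z|\le0$. Their empirical measures along the cores accumulate on a minimizing measure that gives no mass to the clopen set $\bigcup U_i$. This is impossible. The first assertion follows, because there are at most exponentially many cores of each length.

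By (2.3), a connection that is not an $L$-connection has energy at least $2\gamma-2r(L)$. Taking $L$ large gives the second assertion. ∎

### 2.3. The pressure

Fix $L$. For a nonempty set $I$ of indices, let $\Omega_I$ consist of the points $x$ as in Lemma 2.1 such that $k\ge1$, each $z_j:i_j\to i_{j+1}$ is an $L$-connection with endpoints in $I$, all $\ell_j\ge L$, and $\ell_{k+1}=\infty$. The point $x$ determines these data, and hence $n=n(x)$. Given $z_1,\dots,z_k$ with matching endpoints, $\ell_1\ge L$ is free, while $\ell_j\ge L$ ranges over one residue class modulo $q_{i_j}$ for $2\le j\le k$.

For $\psi=-\beta H+\sum t_i1_{V_i}$, let $p_I(\psi)$ be the abscissa of convergence of
$$Z_I(p)=\sum_{x\in\Omega_I}e^{S_{n(x)}\psi(x)-pn(x)}.$$
Then $p_I(\psi)\le\mathcal P(\psi)$, because each $n$-cylinder contains at most one $x$ with $n(x)=n$. Equality holds for $I=\{1,\dots,m\}$. Indeed, by mixing, any word extends by boundedly many letters on each side to the first $n(x)$ letters of some $x\in\Omega_I$, and Birkhoff sums have bounded distortion.

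Suppose that for all such $x$,
$$\sum_{j\le k}u^-(\ell_j)-C\le S_nH(x)-\sum_{j\le k}E(z_j)\le\sum_{j\le k}u^+(\ell_j)+C.\tag{2.4}$$
By Lemma 2.1 this always holds with $u^\pm=\pm2r$.

Now assume $\gamma>0$ and put $\varepsilon=e^{-\beta\gamma}$. Assume that each pair $(i,j)$ has an $L$-connection of energy $\le B_{ij}+\gamma$. Let $F$ be a finite set of $L$-connections containing every $L$-connection $i\to j$ of energy $\le B_{ij}+2\gamma$. Define
$$A_\beta(i,j)=\frac1{q_i}\sum_{z\in F,\ z:i\to j}e^{-\beta(E(z)-\gamma)}.\tag{2.5}$$
This matrix is positive and has a limit $A_\infty$. For a matrix with nonnegative off-diagonal entries, $\Lambda(\cdot)$ denotes its largest real eigenvalue. Let $\Pi_a$ be the matrix whose only nonzero entry is a $1$ at $(a,a)$.

**Proposition 2.3.** *Assume (2.4) in one of the following forms.*

*(i) $u^\pm=\pm2r$, where $r(\ell)=O(\ell^{1-s})$, $1<s<2$ and $2r(L)<(s-1)\gamma$. Put $\eta=\beta e^{2\beta r(L)}\varepsilon^{s-1}$.*

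*(ii) $u^-=0$, and $u^+\ge0$ is finitely supported. Put $\eta=\varepsilon$.*

*Then, uniformly for $\tau$ in bounded subsets of $\mathbb R^m$,*
$$p_I\Big(-\beta H+\varepsilon\sum\tau_i1_{V_i}\Big)=\varepsilon\Big(\Lambda\big((A_\beta+\operatorname{diag}\tau)|_I\big)+O(\eta)\Big).$$

*Proof.* Write $p=\varepsilon\lambda$ with $\lambda$ bounded. If $\lambda\le\max_I\tau_i$, the sum over $\ell_1$ makes $Z_I(p)$ diverge. So assume $\lambda>\max_I\tau_i$.

For $0<y\le C\varepsilon$, summing over any residue class modulo $q_i$ gives
$$q_iy\sum_{\ell\ge L}e^{-y\ell-\beta u^\pm(\ell)}=1+O(\eta).$$
In case (ii) this is immediate. In case (i), use $|e^{\pm2\beta r(\ell)}-1|\le2\beta r(\ell)e^{2\beta r(L)}$ and $y\sum\ell^{1-s}e^{-y\ell}=O(y^{s-1})$.

A core carries the weight $e^{-\beta E(z)+O(\varepsilon|z|)}$. By Lemma 2.2, the $L$-connections $i\to j$ outside $F$ contribute $O(e^{-\beta(B_{ij}+2\gamma)})$. So the total weight of the cores from $i$ to $j$ is $\varepsilon q_iA_\beta(i,j)(1+O(\varepsilon))$.

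Therefore, up to positive factors independent of $k$, the $k$-core part of $Z_I(p)$ lies between the sums of the entries of $M_-^k$ and of $M_+^k$, where
$$M_\pm(i,j)=(1\pm C\eta)\frac{A_\beta(i,j)}{\lambda-\tau_i},\qquad i,j\in I.$$
Let $\Lambda$ be the eigenvalue in the statement and $v>0$ its eigenvector. Then
$$(M_\pm v)_i=(1\pm C\eta)\frac{\Lambda-\tau_i}{\lambda-\tau_i}\,v_i.$$
The numbers $\Lambda-\tau_i$ are positive and bounded, and $\eta\to0$. So for a large constant $C'$, the series converges at $\lambda=\Lambda+C'\eta$ and diverges at $\lambda=\Lambda-C'\eta$. ∎

## 3. One critical well: proof of Theorem B(a)

Let $H\in\mathcal V_1$ and $K=\{a\}$; we allow $\gamma=0$. Then $B_{aa}=\gamma$. For some $\delta>0$, every simple cycle other than the loop at $a$ has mean cost at least $\gamma+3\delta$.

Fix $L$ such that $4r(L)<\delta$ and some $L$-connection $z:a\to a$ has $E(z)<\gamma+\delta/2$. At $p=e^{-\beta(\gamma+\delta)}$, the part of $Z_{\{a\}}(p)$ using only $z$ dominates a geometric series of ratio $cp^{-1}e^{-\beta(E(z)+2r(L))}$. This ratio tends to infinity. Hence for large $\beta$,
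$$P=\mathcal P(-\beta H)\ge e^{-\beta(\gamma+\delta)}.$$

The eigenfunction equation gives $h(x)\le e^Ph(\sigma x)$ on $O_a$, and $P\le h_{\rm top}(X)$. Thus $\sup_{U_a}h\le Ce^{2\beta r(L)}\inf_{U_a}h$. Also $\nu(U_a)\inf_{U_a}h\le1$. By (2.1), for a word $W$ of length $n$ starting with $L$ letters of $V_a$,
$$\mu_\beta([W]\cap\sigma^{-n}U_a)\le Ce^{2\beta r(L)}e^{-nP}\sup_{[W]\cap\sigma^{-n}U_a}e^{-\beta S_nH}.\tag{3.1}$$

By Kac's formula, $\mu_\beta(\bigcup_{j\ne a}U_j)$ is the integral over $U_a$ of the number of visits to $\bigcup_{j\ne a}U_j$ before the first return. An excursion making such a visit starts with exactly $L$ letters of $V_a$. It continues with $k+1\ge2$ cores of $L$-connections, separated by runs of lengths $\ell_1,\dots,\ell_k\ge L$ in wells other than $a$. It makes at most $\sum\ell_j$ visits.

Its closed path of indices decomposes into simple cycles, none of which is the loop at $a$. So this path has $B$-cost at least $(k+1)(\gamma+3\delta)$. By Lemma 2.2, the sum of $e^{-\beta E(z)}$ over $L$-connections $i\to j$ is at most $Ce^{-\beta B_{ij}}$. Furthermore,
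$$\sum_{\ell_1,\dots,\ell_k\ge1}\Big(\sum_j\ell_j\Big)e^{-P\sum_j\ell_j}\le kP^{-k-1}.$$
Combining these bounds with (2.2) and (3.1) gives
$$\mu_\beta\Big(\bigcup_{j\ne a}U_j\Big)\le\sum_{k\ge1}k\Big(Ce^{4\beta r(L)}P^{-1}e^{-\beta(\gamma+3\delta)}\Big)^{k+1}\le\sum_{k\ge1}k\,(Ce^{-\beta\delta})^{k+1}\longrightarrow0.$$
Every accumulation point of $\mu_\beta$ is a convex combination of the $\delta_i$, so $\mu_\beta\to\delta_a$. ∎

## 4. Several critical wells: proof of Theorem B(b), (c)

The hypothesis forces $\gamma>0$ and $s>1$. Since the inequality is strict, we may assume $s<2$. Choose $0<\delta<\gamma$ and then $L$ large so that:

- $\Delta+m\delta<(s-1)\gamma-2r(L)$;
- each pair $(i,j)$ has an $L$-connection of energy $\le B_{ij}+\delta$;
- every connection of energy $\gamma$ is an $L$-connection.

Then $A_\beta(i,j)\ge ce^{-\beta(c_{ij}+\delta)}$. By Lemma 2.2, the infimum $B_{ij}$ is attained when it equals $\gamma$. So $A_\infty(i,j)>0$ exactly when $c_{ij}=0$. In particular $\Lambda(A_\infty)>0$, and $K$ is the set of indices lying on cycles of $A_\infty$.

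The next lemma shows that $\Delta$ controls the sensitivity of the Perron root to an external field.

**Lemma 4.1.** *For $a\in K$, the function $\Lambda(\tau)=\Lambda(A_\beta+\tau\Pi_a)$ satisfies $\Lambda'(0)=\pi_a(A_\beta)$ and, for large $\beta$,*
$$0\le\Lambda''(\tau)\le Ce^{\beta(\Delta+m\delta)}\qquad(0\le\tau\le1).$$

*Proof.* Let $M=A_\beta+\tau\Pi_a$, with right Perron vector $v$. Note that $c\le\Lambda\le C$. Consider the Markov chain $Q_{ij}=M_{ij}v_j/(\Lambda v_i)$, whose stationary law is $\pi=\pi(M)$. Let $T_j$ be its first positive hitting time of $j$, and put $T=T_a$.

Let $\alpha_n$ be the total $A_\beta$-weight of the first-return loops at $a$ of length $n$. Recurrence gives
$$\tau=\Lambda-\sum_{n\ge1}\alpha_n\Lambda^{1-n}.$$
Since $T$ has exponential tails, we may differentiate:
$$\frac{d\tau}{d\Lambda}=\mathbb E_aT=\frac1{\pi_a},\qquad\frac{d^2\tau}{d\Lambda^2}=-\frac{\mathbb E_a[T(T-1)]}\Lambda.$$
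So $\Lambda'=\pi_a$. The identity $T(T-1)=2\sum_{0<n<T}(T-n)$ and the Markov property give
$$0\le\Lambda''=\frac{\pi_a^3}\Lambda\,\mathbb E_a[T(T-1)]\le C\pi_a^2\max_{k\ne a}\mathbb E_kT.\tag{4.1}$$

Put $\chi_{ij}=\mathbb P_i(T_j<T_i)$. Passages from $k$ to $a$ and from $a$ to $k$ alternate, so $\pi_k\chi_{ka}=\pi_a\chi_{ak}$. For $k\in K\setminus\{a\}$, bound each of $\chi_{ka},\chi_{ak}$ below by the probability of a cheapest simple path. The factors $v_i$ cancel in the product, so
$$\chi_{ka}^2=\frac{\pi_a}{\pi_k}\chi_{ka}\chi_{ak}\ge c\,\pi_ae^{-2\beta(\Delta+m\delta)}.$$
From any starting point, the expected number of visits to $k$ before $T$ is at most $1/\chi_{ka}$.

It remains to bound the time spent outside $K$. The expected number of visits to $j\notin K$ before hitting $K$ is at most
$$\sum_{n\ge0}(Q|_{K^c})^n_{jj}=\sum_{n\ge0}\Lambda^{-n}(A_\beta|_{K^c})^n_{jj}.$$
This is bounded, because $A_\infty|_{K^c}$ is nilpotent. So each stay outside $K$ has bounded mean length. Before time $T$, such a stay starts either at time $0$ or just after a visit to $K\setminus\{a\}$. Hence
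$$\max_{k\ne a}\mathbb E_kT\le C\pi_a^{-1/2}e^{\beta(\Delta+m\delta)}.$$
Now apply (4.1). ∎

Choose $\kappa$ with $\Delta+m\delta<\kappa<(s-1)\gamma-2r(L)$, and put $\tau=e^{-\beta\kappa}$. For $a\in K$, the variational principle, Proposition 2.3(i) and Lemma 4.1 give
$$\mu_\beta(V_a)\le\frac{\mathcal P(-\beta H+\varepsilon\tau1_{V_a})-\mathcal P(-\beta H)}{\varepsilon\tau}\le\pi_a(A_\beta)+C\tau e^{\beta(\Delta+m\delta)}+\frac{C\eta}\tau.$$
Both error terms tend to $0$.

For $a\notin K$, use the first inequality with $\tau=\Lambda(A_\infty)$. Since $a$ lies on no cycle of $A_\infty$, we have $\Lambda(A_\infty+\tau\Pi_a)=\Lambda(A_\infty)$. So $\mu_\beta(V_a)\to0$.

Thus $\mu_\beta(V_i)\le\pi_i(A_\beta)+o(1)$ for every $i$. Summed over $i$, both sides tend to $1$. Therefore $\mu_\beta(V_i)-\pi_i(A_\beta)\to0$.

The bounded function $\beta\mapsto\pi_i(A_\beta)$ is definable in the real exponential field, which is o-minimal by Wilkie's theorem [Wi]. It is therefore eventually monotone, and converges. (This use of o-minimality is noted in [JP].) This proves (b).

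If $\Delta=0$, then $A_\infty|_K$ is irreducible and is the only nonzero diagonal block in the Frobenius normal form of $A_\infty$. Its Perron root is a simple eigenvalue of $A_\infty$, so the Perron projections of $A_\beta$ converge to the corresponding projection. Taking diagonal entries gives (c). ∎

Theorem B proves the implication (2)⇒(1) of Theorem A.

**Proof of Corollary C from Theorems A and B.** If one $B_{aa}$ is strictly smallest, then $K=\{a\}$. Otherwise $|K|=2$ and $\Delta=\bar B-\gamma$, so the criterion reads $\bar B<\min\{s,2\}\gamma$. Since $0\le B_{ii}\le2\bar B$, it fails exactly in the stated region.

When $|K|=2$ and the criterion holds, $\bar B<2\gamma$, so the two sums are finite by Lemma 2.2. By (2.3), a connection $1\to2$ that is not an $L$-connection has energy at least $B_{12}+\gamma-2r(L)$. Hence $1\le n_{12}<\infty$, and likewise for $n_{21}$. Thus
$$A_\beta(1,2)A_\beta(2,1)\sim\frac{n_{12}n_{21}}{q_1q_2}e^{-2\beta(\bar B-\gamma)}.$$
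Finally, a positive $2\times2$ matrix has $\pi_1=\frac12(1+x/\sqrt{1+x^2})$, where $x=(A_{11}-A_{22})/(2\sqrt{A_{12}A_{21}})$. ∎

**Remark 4.2.** The proof of (b) uses the exponent $s$ only through (2.2) with a nonincreasing $r(\ell)=O(\ell^{1-s})$. For the reduced potentials of [BGT], in their notation, (2.2) holds with $r(\ell)=\sup_{n\ge\ell}\max_i|H^i_n-H^i_\infty|$. This sequence is nonincreasing and summable, hence $O(1/\ell)$. So our results cover their whole family with $\gamma>0$. Their first case is Theorem B(a). In their second case $n_{12}=n_{21}=1$ and $\xi=\kappa/2$ for the well $1^\infty$, where $\kappa$ is their coincidence number. This gives their weight $c^2/(1+c^2)$, with $c^2=\kappa c+1$.

## 5. Divergence

### 5.1. A family of models

Let $B$ satisfy (1.1). We may assume it is in a standard gauge, since a coboundary can be added at the end. A *list* is a finite multiset of triples $(i,j,E)$ with $E\ge B_{ij}$ that contains every $(i,j,B_{ij})$.

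Assign distinct connections $i\to j$ to the triples. This is possible because each pair has infinitely many connections. Let $L$ exceed all their core lengths, and let $M$ exceed every listed energy by more than $2\gamma$.

In a bi-infinite sequence, an *island* is an occurrence of a listed core with at least $L$ letters of $V$ immediately on each side. Distinct islands are disjoint. Assign costs to sites as follows:

- the first site of an island costs the listed energy;
- a site outside all islands whose letter is not in $V$ costs $M$;
- every other site costs $0$.

The cost of a site depends only on the letters within distance $2L$. Let $H_0(x)$ be the cost of site $2L$ of $x$. Then $H_0\ge0$ is locally constant and vanishes on $O$. Listed connections have their listed energies, other $L$-connections have energy $\ge M$, and energies add exactly across runs of length $\ge L$.

A *penalty* is a family $u=(u_i)$ of functions $u_i:\mathbb N\to[0,\infty)$ vanishing on $[0,L)$. Put $\varphi_u(x)=u_i(\ell)-u_i(\ell-1)$ if $x$ starts with exactly $\ell$ letters of $V_i$, where $1\le\ell<\infty$. Put $\varphi_u(x)=0$ otherwise, and let $H_u=H_0+\varphi_u$.

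If $u$ is finitely supported, then $\varphi_u$ is locally constant. It sums to $u_i(\ell)$ over a run of length $\ell$ in $V_i$, and to $0$ over an infinite run. For an invariant probability $\mu$, let
$$N_i(\ell)=\mu\{x:\ x_0\notin V,\ x_1,\dots,x_\ell\in V_i,\ x_{\ell+1}\notin V\}.$$
Then
$$\int\varphi_u\,d\mu=\sum_{i,\ell}u_i(\ell)N_i(\ell),\qquad\mu(U_i\setminus O_i)=\sum_{\ell\ge L}(\ell-L+1)N_i(\ell).\tag{5.1}$$

It suffices to treat $1\le s\le2$, provided that for $s=2$ we obtain variations $O(\omega_n)$. We may assume $(\omega_n)$ summable. Accordingly, put
$$\|\varphi\|=\sup|\varphi|+\begin{cases}\sum_n\operatorname{var}_n\varphi,&s=1,\\ \sup_nn^s\operatorname{var}_n\varphi,&1<s<2,\\ \sup_n\omega_n^{-1}\operatorname{var}_n\varphi,&s=2.\end{cases}$$

Let $u=\sum w_k$, where the $w_k$ are finitely supported penalties and $\sum\|\varphi_{w_k}\|<\infty$. Then (5.1) still holds. The penalty lowers no connection energy and leaves the energies of $L$-connections unchanged. So **$H_u$ has barrier matrix $B$**.

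A measure minimizes $H_u$ exactly when $\int H_0\,d\mu=0$ and $N_i(\ell)=0$ wherever $u_i(\ell)>0$. It follows that **$H_u$ has wells $O_1,\dots,O_m$** in each of two cases:

- $\gamma>0$. Then every letter outside $V$ is near a site of positive cost.
- Every $u_i$ is positive on $[L,\infty)$. Under a minimizing measure, a letter outside $V$ must lie in an island. By recurrence, that island is almost surely followed by a finite run of length $\ge L$, which is excluded.

When $\gamma>0$, every periodic orbit outside $O$ has $H_u$-sum at least $\gamma$. Closing up near-returns then shows that the Aubry set, the zero set of the Peierls barrier on the diagonal, is exactly $O$.

For finitely supported $u$ we record two more facts. First, if $\gamma>0$, Proposition 2.3(ii) applies to $H_u$, with $F$ the set of listed connections. The matrix $A_\beta$ does not depend on $u$.

Second, for the equilibrium state of $-\beta H_u$, with pressure $P$,
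$$N_a(\ell)\,e^{P\ell+\beta u_a(\ell)}\ \text{ depends only on }\ell\bmod q_a\qquad(\ell\ge L).\tag{5.2}$$
To see this, take a word containing a run of length $\ell$ in $V_a$, with long fixed contexts on both sides. Inserting one more turn of $O_a$ adds $q_a$ to the length and $u_a(\ell+q_a)-u_a(\ell)$ to the Birkhoff sum. Since $h$ is locally constant, (2.1) gives the ratio of the two cylinder measures. Summing over contexts gives (5.2).

### 5.2. Making two wells resonate

**Lemma 5.1.** *Let $\gamma>0$ and $0<\theta\le\Delta$. Let $a,b\in K$ satisfy $d(a,b)+d(b,a)=2\Delta$. There are a list, disjoint sets $I_a\ni a$ and $I_b\ni b$, and a function $f=f(\beta)\to f_\infty>0$ such that:*

1. $\Lambda(A_\beta|_{I_a})=\Lambda(A_\beta|_{I_b})=f$;
2. $\Lambda(A_\infty-\Pi_a-\Pi_b)<f_\infty$;
3. $\Lambda(A_\beta)\le f+Ce^{-\beta\theta}$ *for large $\beta$.*

*Proof.* Suppose the $(i,j)$ entry of a matrix is a finite sum of terms $e^{-\beta x}$ with $x\ge c_{ij}$, including $x=c_{ij}$. Such a matrix arises from a list: take $q_i$ copies of $(i,j,\gamma+x)$ for each term. So it suffices to construct a matrix of this form.

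Put $I_a=\{i:d(a,i)+d(i,a)<\theta\}$, and define $I_b$ likewise. These sets are disjoint by the triangle inequality.

For $i\in I_a\setminus\{a\}$, let $i^+$ be the second vertex of a cheapest path from $i$ to $a$ with fewest edges. Let $a^+$ follow $a$ on a critical cycle. Then
$$d(i,a)=c_{ii^+}+d(i^+,a).$$
This implies $i^+\in I_a$, and iterating $i\mapsto i^+$ leads to $a$. For $i\in I_a$ put
$$v_i=e^{-\beta d(i,a)},\qquad f_i=\sum_{j\in I_a}e^{-\beta c_{ij}}v_j/v_i.$$
Each $f_i$ is a sum of terms $e^{-\beta x}$ with $x\ge0$. Make the same definitions on $I_b$, and let $f=m+\sum_{i\in I_a\cup I_b}f_i$. Then $f_\infty>m$.

Start from the matrix $(e^{-\beta c_{ij}})$. For each $i\in I_a\cup I_b$, add $(f-f_i)e^{-\beta c_{ii^+}}$ to the entry $(i,i^+)$. The result $A_\beta$ has the required form. On each of $I_a$ and $I_b$, the vector $v$ is an eigenvector with eigenvalue $f$. This proves (1).

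The nonzero irreducible blocks of $A_\infty$ are the classes of $K$ under the relation $d(i,j)+d(j,i)=0$. Each class lies in $I_a$, in $I_b$, or outside both.

- A class outside both has entries $\le1$, so its Perron root is at most $m<f_\infty$.
- On a class inside $I_a$ or $I_b$ the vector $v$ is constant, so the row sums are at most $f_\infty$.
- If such a class contains neither $a$ nor $b$, some $i$ in it has $i^+$ outside it. That row has sum at most $\lim f_i<f_\infty$, so the Perron root is less than $f_\infty$.

Strict monotonicity of the Perron root on the classes of $a$ and $b$ now gives (2). It also shows that $A_\infty|_J$ has spectral radius less than $f_\infty$, where $J$ is the complement of $\{a,b\}$.

For (3), let $\Lambda=\Lambda(A_\beta)\ge f$, and weight paths by the matrix $A_\beta/\Lambda$. The matrix $\sum_n(A_\beta|_J/\Lambda)^n$ is bounded for large $\beta$, and $A_\beta(i,j)\le Ce^{-\beta c_{ij}}$. By erasing loops, the paths from $i$ to $j$ with interior in $J$ have total weight
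$$R_{ij}\le Ce^{-\beta d(i,j)}.$$

Eliminating $J$ from the eigenvector equation shows that the $2\times2$ matrix $(R_{ij})_{i,j\in\{a,b\}}$ has Perron root $1$. Among the loops counted by $R_{aa}$, those staying in $I_a$ have total weight $1$ under $A_\beta/f$, hence at most $f/\Lambda$ under $A_\beta/\Lambda$. Those leaving $I_a$ have weight at most $\sum_{k\in J\setminus I_a}R_{ak}R_{ka}\le Ce^{-\beta\theta}$. The same holds for $b$. Therefore
$$1\le\max(R_{aa},R_{bb})+\sqrt{R_{ab}R_{ba}}\le f/\Lambda+Ce^{-\beta\theta},$$
which is (3). ∎

### 5.3. Emptying a well

Assume that condition (2) of Theorem A fails, so $|K|\ge2$ and $\Delta\ge(s-1)\gamma$. There are three cases.

- **Case I: $\gamma>0$ and $\Delta>0$.** If $s=1$, increase $s$ slightly, keeping $\Delta\ge(s-1)\gamma$. Use the list and wells $a,b$ of Lemma 5.1 with $\theta=(s-1)\gamma$.
- **Case II: $\gamma>0$ and $\Delta=0$.** Then $s=1$. Use any list and any $a\in K$.
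- **Case III: $\gamma=0$.** Use any list.

**Lemma 5.2.** *In Cases I and II, let $u$ be a finitely supported penalty and let $\zeta>0$. There are finitely supported penalties $w=w_\beta$, acting only at well $a$, with $\|\varphi_w\|\to0$ as $\beta\to\infty$, such that the equilibrium state $\mu'$ of $-\beta H_{u+w}$ satisfies $\mu'(U_a)<\zeta$ for large $\beta$.*

*In Case I the same holds with $b$ in place of $a$. For either choice, $\mu'(V_a\cup V_b)>\kappa$ for large $\beta$, where $\kappa>0$ depends only on the list.*

*Proof.* Put $P_0=\mathcal P(-\beta H_0)$ and $P=\mathcal P(-\beta H_{u+w})$. By (5.1) and Proposition 2.3, $0\le P\le P_0\le C\varepsilon$. We claim that
$$P_0-P\le C\varepsilon^s,\tag{5.3}$$
with $C$ depending on $u$ but not on $w$.

In Case II this is clear. In Case I, $w$ does not affect $Z_{I_b}$, so
$$P\ge p_{I_b}(-\beta H_u)\ge\varepsilon(f-C\varepsilon).\tag{5.4}$$
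Lemma 5.1(3) gives $P_0\le\varepsilon(f+C\varepsilon^{s-1})$, and (5.3) follows.

In Case I the variational principle also gives
$$P-\varepsilon\mu'(V_a\cup V_b)\le\mathcal P(-\beta H_0-\varepsilon1_{V_a\cup V_b})=\varepsilon\big(\Lambda(A_\infty-\Pi_a-\Pi_b)+o(1)\big).$$
Together with (5.4) and Lemma 5.1(2), this proves the assertion about $\kappa$.

The variational principle and (5.1) give $\sum_\ell\beta w(\ell)N_a(\ell)\le P_0-P$, where $N_a$ is computed for $\mu'$. Also $\mu'(O_a)=0$. Put $g(\ell)=e^{-P\ell-\beta(u_a(\ell)+w(\ell))}$. Then (5.1)–(5.3) give
$$\mu'(U_a)\le C\varepsilon^s\max\frac{\sum\ell\,g(\ell)}{\sum\beta w(\ell)\,g(\ell)}.\tag{5.5}$$
The sums run over $\ell\ge L$ in one residue class modulo $q_a$, and the maximum is over classes. Fix $L'\ge L$ with $u_a=0$ on $[L',\infty)$.

*The case $s=2$.* Take $w=\beta^{-1}1_{[L',L'+nq_a)}$ with $n$ fixed. Then $\|\varphi_w\|=O(1/\beta)$. By (5.4), the numerator in (5.5) is at most $P^{-2}\le C\varepsilon^{-2}$. The denominator is at least $n/3$ for large $\beta$. So $\mu'(U_a)\le C/n$, and we choose $n$ large.

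*The case $s<2$.* For constants $T,T'$ to be chosen, put
$$t=T\varepsilon^s,\qquad n=\lceil T'/\varepsilon\rceil,\qquad\beta w(\ell)=t\max\{0,\ n-|\ell-L'-n|\}.$$
Then $|\varphi_w|\le t/\beta$, and $\varphi_w$ depends on $L'+2n+1$ letters. Hence $\|\varphi_w\|=O(tn^s/\beta)=O(1/\beta)$.

We have $P\ge c_T\varepsilon$ for large $\beta$, with $c_T>0$ independent of $T'$. In Case I this is (5.4). In Case II, the bound $\beta w(\ell)\le t\ell$ and (5.1) give
$$P\ge\mathcal P(-\beta H_u-T\varepsilon1_{V_a})=\varepsilon\big(\Lambda(A_\infty-T\Pi_a)+o(1)\big).$$
This eigenvalue is positive. Indeed, the block on $K$ is irreducible of size at least $2$, so its Perron root exceeds each diagonal entry, and one of those entries is nonnegative.

Put $y=P+t$, so that $c_T\varepsilon\le y\le(C+T)\varepsilon$. Splitting at $\ell=n$ bounds the numerator in (5.5) by
$$e^{tL'}y^{-2}+4P^{-2}e^{-Pn/2}.$$
Given $T$, choose $T'$ so large that this is at most $3y^{-2}$ and $ny\ge2$ for large $\beta$. In the denominator keep only the terms with $1/y\le\ell-L'\le2/y$. They sum to at least $cty^{-2}$, with $c$ depending only on $q_a$. Hence $\mu'(U_a)\le C/T$, with $C$ independent of $T$ and $T'$. Choose $T$ large. ∎

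### 5.4. End of the proof of Theorem A

We build $u=\sum w_k$ in stages. At stage $k$ we choose a finitely supported penalty $w_k$, with $\|\varphi_{w_k}\|$ as small as we like, and $\beta_k\ge k$. We require the equilibrium state of $-\beta_kH_{w_1+\dots+w_k}$ to lie in a prescribed open set $\mathcal O_k$.

Equilibrium states at fixed temperature are continuous in the potential. So we may take the later norms small enough that $\sum\|\varphi_{w_k}\|<\infty$ and the final potential $H=H_u$ has $\mu_{\beta_k}\in\mathcal O_k$ for all $k$. It remains to choose the sets $\mathcal O_k$.

**Case I.** For odd $k$ take
$$\mathcal O_k=\{\mu:\ \mu(V_a\cup V_b)>\kappa,\ \mu(U_a)<\kappa/3\}.$$
For even $k$ replace $U_a$ by $U_b$. Lemma 5.2 provides each stage. A limit $\sum\pi_i\delta_i$ would satisfy both $\pi_a,\pi_b\le\kappa/3$ and $\pi_a+\pi_b\ge\kappa$, which is impossible.

**Case II.** For finitely supported $u$, the potential $H_u$ is locally constant and $\Delta=0<\gamma$. So Theorem B(c) applies. It gives a limit weight $\pi_a>0$ that does not depend on $u$, since the connections of energy $\gamma$ are the listed ones of that energy.

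For odd $k$ take $\mathcal O_k=\{\mu(U_a)>2\pi_a/3\}$ and $w_k=0$. For even $k$ take $\mathcal O_k=\{\mu(U_a)<\pi_a/3\}$ and use Lemma 5.2. Then $\mu_\beta$ diverges.

**Case III.** Here we use an entropy argument, as in [CH, CR]. By (1.1), $B_{aa}=0$ for every $a\in K$. Fix such an $a$ and a finitely supported $u$. Put $w_a=0$ and $w_j=\alpha1_{[L,n]}$ for $j\ne a$, where $\alpha>0$.

The set $\mathcal M_n$ of minimizing measures of $H_{u+w}$ is compact, independent of $\alpha$, and decreasing in $n$. The intersection $\mathcal M_\infty$ contains a measure of positive entropy. To obtain one, repeat the listed connection $(a,a,0)$, choosing each separating run freely between two admissible lengths beyond the support of $u_a$.

Let $\mu$ be any accumulation point of entropy maximizers on $\mathcal M_n$ as $n\to\infty$. By upper semicontinuity, $\mu$ maximizes entropy on $\mathcal M_\infty$. Then $\mu(O)=0$, since otherwise conditioning on the complement of $O$ would increase the entropy. Also $N_j(\ell)=0$ for $j\ne a$ and $\ell\ge L$. By (5.1), $\mu(U_j)=0$ for $j\ne a$.

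Hence, for all large $n$, every entropy maximizer on $\mathcal M_n$ lies in
$$\mathcal O_k=\{\mu:\ \mu(U_j)<1/k\text{ for all }j\ne a\}.$$
To perform stage $k$, choose such an $n\ge k$, then $\alpha$ small, then $\beta_k$ large.

Alternate between two indices $a,b\in K$. In the limit every $u_i$ is positive on $[L,\infty)$, so $H_u$ has wells $O_1,\dots,O_m$. Both $\delta_a$ and $\delta_b$ are accumulation points of $\mu_\beta$.

This proves (1)⇒(2). If $\Delta\ge\gamma$, we are in Case I or III with $s=2$, so $\operatorname{var}_nH=O(\omega_n)$. The proof of Theorem A is complete. ∎
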